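\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kb}{\bar{\kappa}}
\newcommand{\la}{\leftarrow}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bR}{\mathbf{R}}

\title[The topological modular forms of $\R P^2$ and $\R P^2\wedge\C P^2$]
{The topological modular forms of $\R P^2$ and $\R P^2\wedge \C P^2$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short derivation of the elliptic spectral sequences for $tmf_*(\R P^2)$ and
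$tmf_*(\R P^2\wedge\C P^2)$, first computed by Beaudry, Bobkova, Pham and Xu, together with their
exotic extensions by $2$, $\eta$, $\nu$ and $v_1$. The extensions are read off from the
differentials. A single formula gives all the $\nu$-extensions, and it corrects the original list
in a few stems.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Write $V(0)$ for the mod $2$ Moore spectrum, $C_\eta$ for the cofiber of $\eta$, and
$Y=V(0)\wedge C_\eta$, so that
\[
tmf_*V(0)\cong\widetilde{tmf}_{*+1}\R P^2,\qquad
tmf_*Y\cong\widetilde{tmf}_{*+3}(\R P^2\wedge\C P^2).
\]
Beaudry, Bobkova, Pham and Xu \cite{BBPX} computed the elliptic spectral sequences for these
groups as input for $K(2)$-local homotopy theory. The answer has since been used to construct
infinite families in the stable stems \cite{BBQ}. Their proof settles the extensions a few at a
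time, by several different methods. In the proof given here, most differentials are forced by
degrees, and the extensions follow from the differentials.

We record the answer in tables. All spectra are $2$-local, and $E_r(F)$ is the elliptic spectral
sequence of $tmf\wedge F$. For $F=V(0)$ or $Y$, the page $E_5(F)$ has a basis with two kinds of
elements. The \emph{$ko$-classes} are
\[
v_1^{4a}\Delta^j\{1,\eta,\eta^2,v_1,v_1\eta,v_1\eta^2\}\ \ (a\geq1)\ \text{ for }V(0),
\qquad v_1^a\Delta^j\ \ (a\geq4)\ \text{ for }Y.
\]
The other basis elements are $\kb^ib$, where $i\geq0$ and $b$ is a \emph{generator}: a power of
$\Delta$ times one of twenty classes, listed in Lemma~\ref{lem:d3} and Proposition~\ref{prop:E2Y}.
We write $n_s$ for the class of this second kind in stem $n$ and filtration $s$. For $V(0)$, the
generators $\Delta^j\nu$ and $\Delta^jv_1\eta$ share a bidegree, and we call them $n_1$ and $n'_1$.
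Of their proper $\kb$-multiples, only those of the latter reach $E_7$, and there we drop the prime.

An \emph{entry} $b\la a$, for generators $b=m_{s'}$ and $a=n_s$, stands for the differential
\[
d_r(a)=\kb^kb,\qquad k=(n-1-m)/20,\qquad r=s'+4k-s .
\]
We call $a$ a \emph{source} and $b$ a \emph{target}. The entry leaves the classes
$b,\kb b,\dots,\kb^{k-1}b$ on $E_\infty$, in stems $m,m+20,\dots,n-21$. The tables are sorted by
$m$ modulo $20$, so apart from $ko$-classes, everything in a given stem is found in one row.

\begin{table}[ht]
\small
\[
\begin{array}{r|lllll}
0& 0_0\la121_1& 40_2\la81_1& 100_2\la141_3\\
1& 1_1\la62_2& 21_3\la42_2& 41_3\la82_2& 81_3\la122_0& 161_3\la182_2\\
2& 2_0\la63_1& 2_2\la63_3& 102_2\la123_1& 122_2\la183_3& 162_2\la183_1\\
3& 3_1\la24_0& 3'_1\la64_2& 103_1\la144_0& 123'_1\la184_2\\
4& 4_2\la45_3& 104_2\la145_1& 124_2\la185_3\\
5& 25_1\la146_2& 65_3\la86_2& 105_1\la146_0& 105_3\la126_2& 165_3\la186_2\\
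6& 6_2\la27_1& 26_0\la147'_1& 26_2\la87_3& 66_2\la87_1& 106_2\la127_1\\
7& 7_1\la48_0& 27'_1\la88_2& 147_1\la168_0\\
8& 8_2\la49_1& 28_2\la89_3& 128_2\la169_1& 148_2\la189_3\\
9& 9_1\la50_0& 9_3\la30_2& 69_3\la90_2& 129_1\la170_0& 129_3\la170_2\\
10& 10_2\la31_1& 50_2\la111_1& 110_2\la151_1& 130_2\la171'_1& 150_2\la171_1\\
11& 51_1\la72_0& 51'_1\la172_2& 111_3\la152_2\\
12& 32_2\la73_1& 52_2\la93_3& 112_2\la153_1\\
13& 33_1\la74_0& 33_3\la74_2& 113_3\la134_2& 153_3\la174_2\\
14& 14_2\la55_1& 34_2\la75'_1& 54_2\la75_1& 114_2\la135_1& 154_2\la175_1\\
15& 15_1\la96_0& 15_3\la56_2& 135_3\la176_2\\
16& 16_2\la57_1& 76_2\la177_3& 136_2\la177_1\\
17& 17_3\la38_2& 57_3\la78_2& 97_1\la158_2& 117_3\la138_2& 137_3\la178_2\\
18& 18_2\la39_1& 58_2\la79_1& 98_0\la159_1& 98_2\la159_3\\
19& 39_3\la80_2& 99_1\la120_0& 99'_1\la160_2
\end{array}
\]
\caption{The entries for $V(0)$.}\label{tabV}
\end{table}

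\begin{table}[ht]
\small
\[
\begin{array}{r|lllll}
0& 0_0\la101_1& 20_2\la81_1& 100_0\la161_3\\
1& 21_3\la42_2& 41_3\la122_0& 141_3\la182_2\\
2& 2_0\la63_1& 62_2\la163_3& 102_0\la143_3& 102_2\la123_1& 162_2\la183_1\\
3& 3_1\la24_0& 23_3\la44_2& 43_3\la84_2& 83_3\la164_2& 103_1\la144_0\\
4& 4_0\la65_3& 104_2\la125_1& 124_0\la185_3\\
5& 5_1\la126_2& 45_3\la86_2& 105_1\la146_0& 165_3\la186_2\\
6& 6_0\la47_3& 6_2\la27_1& 26_0\la127_1& 66_2\la87_1& 126_0\la187_3\\
7& 7_1\la48_0& 67_3\la148_0& 107_3\la128_2& 147_1\la168_0& 167_3\la188_2\\
8& 8_2\la29_1& 28_0\la89_3& 68_2\la189_3& 108_2\la149_1\\
9& 9_1\la50_0& 69_3\la90_2& 129_1\la170_0\\
10& 30_0\la91_3& 30_2\la111_1& 110_2\la151_1& 150_0\la191_3& 150_2\la171_1\\
11& 11_3\la32_2& 31_1\la132_2& 51_1\la72_0& 71_3\la92_2& 131_3\la172_0\\
12& 12_2\la53_1& 52_0\la153_1& 152_2\la173_1\\
13& 33_1\la74_0& 93_3\la174_0& 113_3\la174_2\\
14& 14_2\la55_1& 54_0\la95_3& 54_2\la75_1& 114_2\la135_1& 134_2\la175_1\\
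15& 15_1\la96_0& 35_3\la76_0& 115_3\la156_2& 155_3\la176_2\\
16& 36_2\la137_3& 56_2\la77_1& 116_2\la177_1\\
17& 17_3\la78_2& 57_1\la158_2& 117_3\la138_2\\
18& 18_2\la39_1& 38_2\la79_1& 78_0\la179_3& 98_0\la159_1\\
19& 19_3\la60_2& 59_3\la80_2& 99_1\la120_0& 119_3\la140_2& 139_3\la180_2
\end{array}
\]
\caption{The entries for $Y$.}\label{tabY}
\end{table}

\begin{theorem}\label{main}
The $d_3$-differentials for $V(0)$ are those of Lemma~\ref{lem:d3}, and there are none for $Y$.
All longer differentials arise from Tables~\ref{tabV} and~\ref{tabY} on multiplying by powers of
$\kb$ and $\Delta^8$. In stems $0\leq n<192$, the $ko$-classes and the classes left by the entries
form a basis of $E_\infty$, and the exotic extensions on this basis (Definition~\ref{def:exotic})
are exactly the following.
\begin{enumerate}
\item For both spectra, $b$ supports an exotic $\nu$-extension if and only if $b$ is a target and
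$\Delta b$ is the source of an entry with $r>5$. The extension ends on the last class left by that
entry. For $V(0)$ these $b$ are
\begin{gather*}
21_3,\ 25_1,\ 26_0,\ 32_2,\ 33_1,\ 39_3,\ 40_2,\ 50_2,\ 51'_1,\ 58_2,\ 65_3,\ 69_3,\ 97_1,\ 98_0,\\
117_3,\ 122_2,\ 123'_1,\ 128_2,\ 129_1,\ 135_3,\ 136_2,\ 148_2,\ 153_3,\ 154_2,\ 161_3,\ 165_3,
\end{gather*}
and for $Y$ they are
\begin{gather*}
26_0,\ 31_1,\ 36_2,\ 41_3,\ 52_0,\ 54_2,\ 57_1,\ 62_2,\ 67_3,\ 98_0,\ 102_2,\ 103_1,\\
108_2,\ 113_3,\ 124_0,\ 129_1,\ 134_2,\ 139_3,\ 150_0,\ 150_2,\ 155_3,\ 165_3.
\end{gather*}
\item The exotic $\eta$-extensions for $V(0)$ are
\begin{gather*}
51_1\to52_6,\ \ 58_2\to59_7,\ \ 99_1\to100_{20},\ \ 124_6\to125_{21},\ \ 125_5\to126_{20},\\
130_2\to131_{17},\ \ 135_3\to136_{14},\ \ 147_1\to148_6,\ \ 150_6\to151_{21},\\
154_2\to155_7,\ \ 155_7\to156_{18},\ \ 161_3\to162_{10},\ \ 162_2\to163_9 .
\end{gather*}
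\item The exotic $2$-extensions for $V(0)$ are $v_1w\to\eta^2w$, $v_1xw\to\nu^3w$ and
$yw\to\eta\kappa w$, for monomials $w$ in $v_1^4,\Delta,\kb$ such that both ends are non-zero
classes of $E_\infty$, together with
\[
125_5\to125_{21},\ \ 136_2\to136_{14},\ \ 156_6\to156_{18},\ \ 162_2\to162_{10}.
\]
\item We have $2\,tmf_*Y=0$. The exotic $\eta$-extensions for $Y$ are
\[
56_2\to57_{11},\ \ 104_2\to105_{21},\ \ 152_2\to153_{11},\ \ 167_3\to168_{22}.
\]
\item For every $v_1$-self map of $Y$ there are exotic $v_1$-extensions
\begin{gather*}
9_1\to11_3,\ \ 15_1\to17_3,\ \ 30_2\to32_6,\ \ 33_1\to35_3,\ \ 38_2\to40_6,\ \ 57_1\to59_3,\\
99_1\to101_{15},\ \ 104_2\to106_{16},\ \ 105_1\to107_3,\ \ 110_2\to112_{12},\ \ 114_2\to116_{18},\\
125_5\to127_{15},\ \ 129_1\to131_3,\ \ 134_2\to136_6,\ \ 135_7\to137_{17},\ \ 140_8\to142_{18},\\
141_3\to143_{15},\ \ 146_4\to148_{18},\ \ 147_1\to149_5,\ \ 152_2\to154_6,\ \ 156_{10}\to158_{16},\\
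162_2\to164_8,\qquad 116_2\to118_4\text{ or }118_8,\qquad 131_3\to133_7\text{ or }133_{11}.
\end{gather*}
There are also $68_2\to70_{10}$ and $83_3\to85_{17}$ if and only if the cofiber of the self map is
$A_1[01]$ or $A_1[10]$. All others are $\kb$-power multiples of these.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:corr}
We compare with the arXiv version of \cite{BBPX} from March 2021. The two undecided endpoints in
(5) are the same two left undecided there. The lists in (1) are longer than the ones there. The
$\nu$-extensions on $123'_1$ and $148_2$ for $V(0)$, and on $150_0$ for $Y$, do not appear in its
lemmas. It also asserts that $\nu$ annihilates $31_1$, $36_2$, $134_2$ and $139_3$ for $Y$. By
Proposition~\ref{prop:nu}, this is incompatible with the differentials on $55_1$, $60_2$, $158_2$
and $163_3$, which are proved both there and here. So the statement has to be corrected in these
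four places. As a check, note that if $\nu$ killed an element detected by $b$, Moss's theorem
\cite{Moss} applied to $\langle\kb,\nu,b\rangle$ would make $\Delta b$ a permanent cycle.
\end{remark}

\subsection{Methods and comparison with existing work}
Nilpotence of $\kb$ forces the generators to cancel in pairs. This observation is due to Pham
\cite{Pham}, and it is used in \cite{BBPX}. We add that, once a few differentials are imported,
sorting by stem modulo $20$ leaves almost no choice in the pairing.

For the extensions we use total differentials in filtered spectra. Their linearity turns
differentials of different lengths into extensions. This technique, and the formula
$\delta_2(\Delta)=\kb\nu$, are applied to $tmf$ itself by Isaksen, Kong, Li, Ruan and Zhu
\cite{IKLRZ} and by Carrick, Davies and van Nigtevecht \cite{CDvN}; see also Chua \cite{Chua}. Our
main point is that on a module the formula gives
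\[
\kb\,\nu\,w=\delta_2(\Delta w),
\]
so multiplication by $\nu$ is determined by the differentials. On $Y$, multiplication by $\eta$
and by $2$ factor through $\nu$. Most $v_1$-extensions come from the same linearity.

This replaces the Brown--Comenetz duality, the Massey product and Toda bracket computations, the
Atiyah--Hirzebruch and classical Adams spectral sequences, and the machine calculations of
\cite{BBPX}. Our computational inputs are the spectral sequence of $tmf$ and the ring $E_2(V(0))$.
Where \cite{BBPX} uses Pham's computation of $tmf_*A_1$ throughout for the $v_1$-extensions, we
use one group from it, and only to name the self maps in the last part of (5). Bruner and Rognes
\cite{BR} computed $tmf_*V(0)$ with the classical Adams spectral sequence; we do not use that
computation.

\subsection{Organization of the paper}
Section~\ref{sec:back} contains the general tools. Sections~\ref{sec:E2V} and~\ref{sec:V} treat
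$V(0)$, and Sections~\ref{sec:E2Y} and~\ref{sec:Y} treat $Y$. The arguments about extensions use
both tables. The proofs of the tables use none of the exotic extensions in Theorem~\ref{main}.

\section{Background}\label{sec:back}

\subsection{The elliptic spectral sequence}
The spectral sequence $E_r(F)$ agrees from $E_2$ on with the Adams--Novikov spectral sequence of
$tmf\wedge F$. It is a module over $E_r(S^0)$, and for our spectra all differentials have odd
length. We need the following part of the computation for $tmf$.

\begin{theorem}[\cite{HM,Bauer}; see also \cite{IKLRZ,CDvN}]\label{thm:tmf}
In $E_r(S^0)$, the classes $\eta$, $\nu$, $c_4$, $\kb$, $\eta_1=\Delta\eta$, $\Delta^4\eta$ and
$\Delta^8$ are permanent cycles. All $\Delta^j\eta$ and $\Delta^j\epsilon$ survive to $E_9$. There
are non-zero differentials
\begin{gather*}
d_3(v_1^2\eta)=\eta^4,\qquad d_5(\Delta)=\kb\nu,\qquad
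d_7(4\Delta^{2j+1}\kb)=\Delta^{2j}\kb^2\eta^3,\qquad d_{23}(\Delta^5\eta)=\kb^6,\\
d_9(\Delta^{j+2}\eta)=\Delta^j\kb^2\epsilon,\qquad
d_9(\Delta^{j+2}\epsilon)=\Delta^j\kb^2\eta\kappa\qquad(j=0,1,4,5),\\
d_{11}(\Delta^{j+2}\kappa)=\Delta^j\kb^3\eta,\qquad
d_{11}(\Delta^{j+3}\eta\kappa)=\Delta^{j+1}\kb^3\eta^2\qquad(j=0,4).
\end{gather*}
\end{theorem}

\begin{definition}[{\cite[Section 2.1]{IWX}}]\label{def:exotic}
Let $\alpha$ be $2$, $\eta$, $\nu$ or a $v_1$-self map, and let $b,c$ be non-zero classes of
$E_\infty$ with $\alpha b=0$. There is an \emph{exotic $\alpha$-extension} $b\to c$ if $c$ detects
$\alpha$ times some element detected by $b$, but does not detect $\alpha$ times any element of
filtration greater than that of $b$.
\end{definition}

A class $b$ with $\alpha b=0$ supports at most one exotic $\alpha$-extension. It supports none
exactly when it detects an element killed by $\alpha$.

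\subsection{Total differentials}
Following \cite{GIKR}, let $\bM=\bM(F)$ be the filtered spectrum whose $w$th stage is the
totalization of the $2w$-connective cover of $tmf\wedge F\wedge MU^{\wedge\bullet+1}$. It is a
module over $\bR=\bM(S^0)$. Let $\pi_{n,s}\bM$ be $\pi_n$ of the stage $(n+s)/2$, and call $s$ the
filtration. The structure maps give an operator $\tau$ of degree $(0,-2)$, and there are boundary
maps
\[
\delta_m\colon\pi_{n,s}(\bM/\tau^m)\longrightarrow\pi_{n-1,s+2m+1}\bM .
\]
We use three standard facts; see \cite[Theorem 9.19]{BHS} and \cite[Section 2]{CDvN}, where our
$\tau$ is called $\tau^2$. Signs play no role and are suppressed.
\begin{enumerate}
\item[(F1)] We have $\pi_{*,*}(\bM/\tau)=E_2(F)$. Inverting $\tau$ gives $tmf_*F$, and maps
$\pi_{n,s}\bM$ onto the elements of $tmf_nF$ of filtration at least $s$.
\item[(F2)] The quotient $\tau^j\pi_{*,*}\bM/\tau^{j+1}\pi_{*,*}\bM$ is the group of permanent
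cycles modulo the boundaries of the $d_r$ with $r\leq2j+1$. The kernel of $\delta_1$ is the group
of permanent cycles.
\item[(F3)] If $d_{2\ell+1}a=c$, then $a$ has a lift $\tilde a$ to $\bM/\tau^\ell$ such that
$\delta_\ell\tilde a$ lifts $c$. The reduction of $\tilde a$ modulo $\tau^m$ satisfies
$\delta_m\tilde a=\tau^{\ell-m}\delta_\ell\tilde a$. Also $\tau^m\delta_m=0$ and
$\delta_2(\tau e)=\delta_1e$.
\end{enumerate}
The maps $\delta_m$ commute with maps of $\bR$-modules. The class $\Delta$ lifts to $\bR/\tau^2$.
The group $\pi_{23,5}\bR$ is cyclic, generated by $\kb\nu$ (recall that $4\nu=\tau\eta^3$), so
$\delta_2\Delta$ is an odd multiple of $\kb\nu$; see \cite{IKLRZ,CDvN}. The odd factor will not
matter and we omit it. By linearity,
\begin{equation}\label{eq:key}
\kb\nu\,w=\delta_2(\Delta w)\qquad\text{for all }w\in\pi_{*,*}\bM .
\end{equation}

Since $2$ is injective on $MU_*tmf$, we have $\bM(V(0))=\bR/2$. The projection to the top cell
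induces the connecting homomorphism $\partial\colon E_2(V(0))\to E_2(S^0)$, which therefore
commutes with differentials. The Bockstein $\beta$ is a self map of $\bM(V(0))$ of degree
$(-1,1)$. We write
\[
V(0)\xrightarrow{\ i\ }Y\xrightarrow{\ p\ }\Sigma^2V(0)
\]
for the cofiber sequence defining $Y$.

\subsection{The $\kb$-families}
In the rest of this section $F$ is $V(0)$ or $Y$. We shall check in Lemmas~\ref{lem:d3}
and~\ref{lem:d5Y} that
\begin{equation}\label{eq:shape}
E_2(F)=Q\oplus d_3Q\oplus K\oplus L,
\end{equation}
where $d_3$ is injective on $Q$ and zero on the other summands. Here $K$ is spanned by the
$ko$-classes, which have filtration at most $2$, and $\kb K\subset d_3Q$. The summand $L$ is the
free $\F_2[\kb]$-module on the generators, which have filtration at most $3$. For $Y$ we have
$Q=0$. For $V(0)$, the subspace $Q$ is stable under $\kb$, $\eta$, $\nu$ and $\beta$. The $d_5$'s
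will be computed directly, and the generators they do not pair off have distinct bidegrees.

\begin{lemma}[after Pham \cite{Pham}]\label{lem:pair}
Every generator belongs to exactly one entry, and the $\kb$-power multiples of the entries account
for all $d_r$ with $r\geq5$. The generators in stems below $192$ are paired with each other, and
the remaining entries are obtained by multiplying with powers of $\Delta^8$.
\end{lemma}

\begin{proof}
Suppose that $E_r$ is the sum of a $\kb$-power torsion module in filtration less than $r$ and a
free $\F_2[\kb]$-module on generators in distinct bidegrees. This holds for $r=7$. The image of
$d_r$ lies in the free summand. So $d_r$ kills the torsion, and sends each generator $a$ to zero or
to some $\kb^kb$. In the latter case $d_rb=0$. No other generator hits a multiple of $b$, since it
would have the bidegree of $a$. On the next page the multiples of $a$ are gone, and those of $b$
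are reduced to $b,\dots,\kb^{k-1}b$, in filtration less than $r$. So the hypothesis persists. On
$E_{25}$ we have $\kb^6=0$, so no free summand remains. Finally, a target has smaller stem than its
source, and $d_r$ is $\Delta^8$-linear. This gives the last statement by induction on $r$.
\end{proof}

Put $N=\pi_{*,*}\bM/\delta_1Q$. Inverting $\tau$ in $N$ still gives $tmf_*F$. The operators
$\kb,\eta,\nu$, and $\beta$ in the case of $V(0)$, act on $N$.

\begin{lemma}\label{lem:basis}
The $ko$-classes $z$ and the targets $b$ have lifts $[z],[b]\in\pi_{*,*}\bM$ with the following
properties in $N$.
\begin{enumerate}
\item We have $\kb[z]=0$. For each entry $d_{2\ell+1}a=\kb^kb$, there is a lift $\tilde a$ of $a$
with $\delta_m\tilde a=\tau^{\ell-m}\kb^k[b]$ for $1\leq m\leq\ell$. In particular
$\tau^\ell\kb^k[b]=0$.
\item Every element is uniquely a sum of distinct \emph{monomials}. These are the $\tau^j[z]$, and
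the $\tau^j\kb^i[b]$ with $j<\ell$ or $i<k$.
\item An element of positive filtration that is killed by $\kb$ is a sum of classes $[z]$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (F2), $N/\tau$ has a basis consisting of the $ko$-classes and the $\kb^ib$ with $b$ a target.
Each stem has bounded filtration, so downward induction shows that every element of $N$ of
filtration at least $4$ is divisible by $\kb$.

If $\tilde z$ lifts $z$, then $\kb\tilde z$ is divisible by $\tau$, hence equals $\tau\kb w$. Put
$[z]=\tilde z-\tau w$. For an entry, choose $\tilde a$ as in (F3) and write
$\delta_\ell\tilde a=\kb^kw$. Modulo $\tau$, the element $w$ is $b$ plus $ko$-classes, and we
subtract their lifts to get $[b]$. This proves (1), and (2) follows from (F2).

If $\kb$ kills a monomial $\tau^j\kb^i[b]$, then $i=k-1$ and $j\geq\ell$. Writing $s(-)$ for
filtration, this monomial has filtration at most $s(b)+4k-4-2\ell=s(a)-3\leq0$. Also $\tau^j[z]$
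has positive filtration only if $j=0$. This gives (3).
\end{proof}

Multiplication by $\tau$ or $\kb$ sends each monomial to a monomial or to zero, and two monomials
never have the same non-zero image. So if $\tau^j\kb^iw$ is a monomial, then its quotient by
$\tau^j\kb^i$ occurs in $w$. We also write $[b]$ and $[z]$ for the images in $tmf_*F$. There
$\kb^k[b]=0$, and the monomials with $i<k$ are detected by distinct basis elements.

\subsection{Observations on extensions}
By Lemma~\ref{lem:basis}(3), $\eta[z]$ and $\nu[z]$ are sums of lifts of $ko$-classes. Hence no
exotic $\eta$- or $\nu$-extension starts on a $ko$-class, and $\nu[z]=0$. Since $\kb\nu=0$ in
$tmf_*$, the class $\nu$ kills every element of $tmf_*F$ of filtration at least $4$.

\begin{proposition}\label{prop:nu}
Let $b$ be a target. If $\Delta b$ is a target, then $b$ detects an element killed by $\nu$. If
$d_r(\Delta b)=\kb^kc$ is an entry, then $b$ detects an element whose $\nu$-multiple is detected
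by $\kb^{k-1}c$. Consequently Theorem~\ref{main}(1) holds.
\end{proposition}

\begin{proof}
Let $b=n_s$ and $r=2\ell+1$. In $\bM/\tau^2$, the element $\Delta[b]$ differs from the lift of
$\Delta b$ chosen in Lemma~\ref{lem:basis} by $\tau e$, for some $e\in E_2$ of bidegree
$(n+24,s+2)$. By \eqref{eq:key}, we have in $N$
\[
\kb\nu[b]=\tau^{\ell-2}\kb^k[c]+\delta_1e,
\]
where the first term is absent if $\Delta b$ is a target.

If $s\geq2$, then $\delta_1e=\kb\,\delta_1e'$ for some $e'$, by \eqref{eq:shape}. If $s\leq1$, then
$\delta_1e=0$ unless $e$ involves a source. By the tables, this can happen only for $Y$ and
$b=54_0,102_0,150_0$. In these cases $e=\Delta\cdot n_2$, where $n_2$ is a target, and we remove
$e$ by adding $\tau[n_2]$ to $[b]$.

Now divide by $\kb$ using Lemma~\ref{lem:basis}(3). No class $[z]$ appears, because $\nu b$ has no
component in $K$. Thus $\nu[b]=\tau^{\ell-2}\kb^{k-1}[c]+\delta_1e'$, and the last term vanishes on
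inverting $\tau$.

The product is visible on $E_\infty$ exactly when $r=5$. Different $b$ give different $c$, and
$\nu$ kills our lifts of all other basis classes. So the extensions with $r>5$ are exotic, and
there are no others.
\end{proof}

\begin{lemma}\label{lem:stretch}
Let $\alpha$ be $\eta$, or a $v_1$-self map of $Y$. Suppose that $d_{2\ell+1}a=\kb^kb$ and
$d_{2\ell'+1}(\alpha a)=\kb^{k'}c$ are entries. Then $\tau^{\ell'-\ell}\kb^{k'-k}[c]$ occurs in
$\alpha[b]$.
\end{lemma}

\begin{proof}
We have
$\tau^{\ell-1}\kb^k\alpha[b]=\alpha\,\delta_1a=\delta_1(\alpha a)=\tau^{\ell'-1}\kb^{k'}[c]$.
\end{proof}

The next identities are classical; compare \cite{Toda}.

\begin{lemma}\label{lem:toda}
On $V(0)$ we have $2=\eta\beta$. On $Y$ we have $\eta=\nu\cdot ip$ and $2=\nu\cdot i\beta p$.
\end{lemma}

\begin{proof}
Multiplication by $2$ on $V(0)$, or by $\eta$ on $C_\eta$, vanishes on the bottom cell. So it
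factors through the top cell, by an element of $\pi_1V(0)=\Z/2\{\eta\}$ or
$\pi_3C_\eta=\Z/4\{\nu\}$. This element is a generator, since $Sq^2$, respectively $Sq^4$, acts
non-trivially on the smash square. The identities on $Y=V(0)\wedge C_\eta$ follow by smashing.
\end{proof}

\subsection{Self maps and their cofibers}
The cofiber $A_1$ of a $v_1$-self map $v\colon\Sigma^2Y\to Y$ is one of four complexes $A_1[ij]$
\cite{DM}. Here $i$ and $j$ record whether $Sq^4$ is non-zero on the cohomology classes of degrees
$0$ and $2$. We use one group from Pham's computation.

\begin{theorem}[\cite{Pham}]\label{thm:pham}
The group $tmf_{70}A_1$ is zero for $A_1[01]$ and $A_1[10]$, and is $\Z/2$ for $A_1[00]$ and
$A_1[11]$.
\end{theorem}

In the summary in \cite[Section 2]{Pham2}, this stem of the Adams $E_2$-page is spanned by
$g^2e_{30}$, and $w_2e_{23}$ survives exactly in the second case.

\section{$tmf_*V(0)$: The $E_2$-page}\label{sec:E2V}

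\begin{theorem}[{\cite{HM}, \cite[Section 7]{Bauer}; see also \cite[Appendix]{Beaudry}}]
\label{thm:E2V}
The ring $E_2(V(0))$ is additively $P\oplus T[\Delta,\kb]$, where
\[
P=\F_2[v_1,\eta,\Delta,\kb]/(\eta^4\Delta-v_1^4\kb)
\]
with $v_1,\eta,\Delta,\kb$ in bidegrees $(2,0),(1,1),(24,0),(20,4)$, and $T$ has the basis
\begin{gather*}
3_1=\nu,\quad 6_2=\nu^2,\quad 7_1=x,\quad 8_2=\eta x=\epsilon,\quad 9_1=v_1x,\quad
9_3=\eta^2x=\nu^3,\\
10_2=v_1\eta x=\nu x,\quad 14_2=x^2=\kappa,\quad 15_1=y,\quad 15_3=\eta\kappa,\quad
16_2=\eta y=v_1\kappa,\\
17_3=\eta^2y=\nu\kappa,\quad 18_2=\nu y,\quad 21_3=\nu^2y=x^3 .
\end{gather*}
Moreover $v_1\nu=\eta\nu=v_1^2x=v_1y=xy=0$, and $c_4$ reduces to $v_1^4$. The $E_2(S^0)$-linear map
$\partial$ sends $v_1,\,v_1^3,\,x,\,v_1x,\,y,\,\nu^2y$ to
$\eta,\,v_1^2\eta,\,\nu^2,\,\epsilon,\,\kappa,\,4\kb$. Its mod $2$ reduction $\beta$ is a
derivation.
\end{theorem}

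\section{$tmf_*V(0)$: The differentials and extensions}\label{sec:V}

\subsection{The $d_3$- and $d_5$-differentials}
Let $P_0\subset P$ be the subring generated by $v_1^4,\eta,\Delta,\kb$.

\begin{lemma}\label{lem:d3}
The $P_0$-linear map $d_3$ vanishes on $1$, $v_1$ and $T$, and
\[
d_3(v_1^2)=\eta^3,\qquad d_3(v_1^3)=v_1\eta^3 .
\]
Thus \eqref{eq:shape} holds with $Q=v_1^2P_0\oplus v_1^3P_0$. The generators are the $\Delta^jb$,
where $b$ is one of $1,\eta,\eta^2,v_1,v_1\eta,v_1\eta^2$ or a basis element of $T$. We have
$d_5K=0$ and $d_5(\Delta^jb)=j\Delta^{j-1}\kb\nu b$.
\end{lemma}

\begin{proof}
The two differentials follow from $d_3(v_1^2\eta)=\eta^4$, by dividing by $\eta$ and by comparing
along $\partial$. The class $v_1$ is a cycle for degree reasons. So is $T$, since $v_1^4$ kills it
and acts injectively in filtration at least $4$ below stem $23$. The homology of $P$ is
$(P_0/\eta^3)\{1,v_1\}$, and $P_0/\eta^3=\F_2[v_1^4,\eta,\Delta,\kb]/(\eta^3,v_1^4\kb)$. This gives
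\eqref{eq:shape}.

On $E_5$, the class $\kb$ kills $K$ and acts injectively in filtration at least $3$, so $d_5K=0$.
The twenty classes $b$ are permanent cycles for degree reasons, and the Leibniz rule gives the
formula.
\end{proof}

This yields the $28$ entries with $r=5$, for odd $j$ and $b=1,\nu,\nu^2,x,\kappa,y,\nu y$.

\subsection{Higher differentials}

\begin{proposition}
The entries for $V(0)$ are those of Table~\ref{tabV}.
\end{proposition}

\begin{proof}
We first import the differentials of Theorem~\ref{thm:tmf}. Comparison along $\partial$ gives
$d_7(\Delta^{2j+1}\nu^2y)=\Delta^{2j}\kb^2v_1\eta^2$. Bidegrees allow other $d_7$'s only on
$\Delta^j\eta^2$, $\Delta^j\epsilon$ and $\Delta^j\eta\epsilon$, which are $d_7$-cycles already for
$tmf$.

For $j=0,1,4,5$, reduction mod $2$ and comparison along $\partial$ give
$d_9(\Delta^{j+2}a)=\Delta^j\kb^2b$ for
\[
(a,b)=(\eta,\epsilon),\ (\epsilon,\eta\kappa),\ (v_1,v_1x),\ (v_1x,\eta y).
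\]
For even $j$, dividing by $\eta$ adds $(1,x)$ and $(x,\kappa)$. For odd $j$, multiplying by $\eta$
adds $(\eta^2,\nu^3)$, $(v_1\eta,\nu x)$ and $(\nu x,\nu\kappa)$. Bidegrees allow further $d_9$'s
only on $63_3,87_3,159_3,183_3$ and $122_2$. These are the classes $\Delta^j\eta\kappa$ with
$j=2,3,6,7$, and $\Delta^5\eta^2$, all of which are $d_9$-cycles for $tmf$.

In the same way, for $j=0,4$ we import the $d_{11}$'s on $\Delta^{j+2}\kappa$, $\Delta^{j+2}y$,
$\Delta^{j+3}\eta\kappa$ and $\Delta^{j+3}\eta y$. Multiplying by $\eta$ gives those on
$\Delta^{j+2}\eta\kappa$, $\Delta^{j+2}\eta y$ and $\Delta^{j+3}\nu\kappa$.

Sixteen generators remain. The stem of a source is one more than that of its target modulo $20$,
so Lemma~\ref{lem:pair} pairs them within the four groups
\begin{gather*}
\{0_0;\ 81_3,121_1;\ 122_0\},\qquad \{25_1;\ 26_0,146_2;\ 147'_1\},\\
\{50_2;\ 51'_1,111_1;\ 172_2\},\qquad \{15_1;\ 76_2,96_0;\ 177_3\}.
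\end{gather*}
In each group the first class is a target and the last is a source. The stems in an entry differ
by at least $21$, which decides the first three groups. In the fourth, $76_2=\eta_1^2\cdot26_0$ is
a permanent cycle. Hence $15_1\la96_0$ and $76_2\la177_3$.
\end{proof}

\subsection{Exotic extensions}
The $\nu$-extensions are given by Proposition~\ref{prop:nu}.

\begin{proof}[Proof of Theorem~\ref{main}(2)]
Apply Lemma~\ref{lem:stretch} to the sources $a$ below. The last row gives the class whose monomial
occurs in $\eta[b]$.
\[
\small
\begin{array}{c|ccccccccccc}
a&72_0&79_1&120_0&145_1&146_0&168_0&171'_1&175_1&176_2&182_2&183_1\\
b&51_1&58_2&99_1&104_2&105_1&147_1&130_2&154_2&135_3&161_3&162_2\\ \hline
&52_6&59_7&100_{20}&105_{17}&106_{16}&148_6&131_{17}&155_7&136_{14}&162_{10}&163_9
\end{array}
\]
Together with their $\kb$-multiples, these show that the thirteen listed products are non-zero. In
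each case but one, there is only one class that can detect the product. The exception is
$\eta[130_2]$, which might also involve $131_7=\eta\cdot130_6$. We remove that term by changing the
lift. Since $\kb^2[110_2]=0$, this does not change the $\kb$-multiple, so the product stays
non-zero. No class of higher filtration has the same product, so these extensions are exotic.

Conversely, let $b\to c$ be an exotic $\eta$-extension. Then $c$ is not an $\eta$-multiple on
$E_\infty$, and it maps to zero in $E_\infty(Y)$. If $c$ is not an $\eta$-multiple on $E_2$, it maps
to the class of the same name, and comparing the two tables shows that $c$ is $100_{20}$ or
$126_{20}$. Otherwise $c$ is a $\kb$-power multiple of a target that is $\eta$ times a source.
These targets are
\begin{gather*}
25_1,\ 32_2,\ 39_3,\ 40_2,\ 50_2,\ 51'_1,\ 57_3,\ 58_2,\ 65_3,\ 76_2,\ 81_3,\ 97_1,\\
112_2,\ 122_2,\ 123'_1,\ 128_2,\ 135_3,\ 136_2,\ 148_2,\ 153_3,\ 154_2,\ 161_3 .
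\end{gather*}
Look in the stem below each such $c$ for a class $b$ with $\eta b=0$ and $s(b)\leq s(c)-3$. There
are four candidates besides the extensions already found. The definition excludes
$124_2\to125_{21}$ and $150_2\to151_{21}$. The other two are $69_3\to70_6$ and $100_2\to101_7$. But
$69_3$ detects a $\nu$-multiple and $100_2$ detects an $\eta^2$-multiple, while $\eta\nu=0$ and
$\eta^3=4\nu=0$ on $V(0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(3)]
We use $2=\eta\beta$. If $\eta\beta(b)\neq0$ on $E_\infty$, there is an exotic extension
$b\to\eta\beta(b)$. These are the three general families. If $\beta(b)$ supports an exotic
$\eta$-extension, then $\beta(b)$ is $124_6$, $135_3$, $155_7$ or $161_3$. Each is the highest class
in its stem, so we get the other four extensions.

In the remaining cases, twice a lift of $b$ is $\eta$ times an element of filtration at least
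$s(b)+3$. For $b$ a $ko$-class we may take this element to be zero, by
Lemma~\ref{lem:basis}(3) applied to $\beta[b]$. Otherwise, by Table~\ref{tabV} and part (2), the
product can be non-zero only for
\[
b=28_2,\ 41_3,\ 124_2,\ 54_2,\ 150_2,\ 66_2 .
\]
The first three detect $\eta$-multiples and the next two detect $\nu$-multiples. These have order
$2$, because $2\eta=0$ and $2\nu=\eta\nu\beta=0$. For $66_2$ the product could only be detected by
$66_{10}$, which is the end of the extension on $66_8$.
\end{proof}

\section{$tmf_*Y$: The $E_2$-page}\label{sec:E2Y}

The maps $i$ and $p$ give an exact sequence of $E_2(V(0))$-modules
\[
0\to E_2(V(0))/\eta\xrightarrow{\ i\ }E_2(Y)\xrightarrow{\ p\ }\ker\eta\to0 .
\]

\begin{proposition}\label{prop:E2Y}
We have $E_2(Y)=K\oplus L$, where the generators are the $\Delta$-power multiples of
\begin{gather*}
0_0,\,2_0,\,4_0,\,6_0,\,3_1,\,6_2,\,7_1,\,9_1,\,14_2,\,15_1,\,18_2,\,21_3\ =\
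1,\,v_1,\,v_1^2,\,v_1^3,\,\nu,\,\nu^2,\,x,\,v_1x,\,\kappa,\,y,\,\nu y,\,\nu^2y,\\
5_1,\,8_2,\,11_3,\,12_2,\,17_3,\,19_3,\,20_2,\,23_3\ \overset{p}{\longmapsto}\
\nu,\,\nu^2,\,\nu^3,\,\nu x,\,\eta\kappa,\,\nu\kappa,\,\nu y,\,\nu^2y .
\end{gather*}
The non-zero products of these twenty classes with $v_1$ and $\nu$ are
\begin{align*}
v_1:\quad&0_0\to2_0\to4_0\to6_0\to v_1^4,\quad 5_1\to7_1\to9_1,\quad 12_2\to14_2,\quad
17_3\to19_3\to21_3,\\
\nu:\quad&0_0\to3_1\to6_2,\quad 5_1\to8_2\to11_3,\quad 15_1\to18_2\to21_3,\quad
20_2\to23_3\to\kb\cdot6_0 .
\end{align*}
Every $v_1$-self map $v$ acts on $E_2(Y)$ as multiplication by $v_1$.
\end{proposition}

\begin{proof}
The additive statement is read from Theorem~\ref{thm:E2V}. The products follow from the linearity
of $i$ and $p$, from degrees, and from $v_1\nu=0$, except for $v_1\cdot5_1$, $v_1\cdot12_2$,
$v_1\cdot19_3$ and $\nu\cdot23_3$.

Let $e=5_1$, so that $12_2=xe$ and $19_3=x^2e$. Lemma~\ref{lem:toda} gives $\eta e=\nu^2$. Hence
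$v_1x^2e=\eta ye=\nu^2y\neq0$. So $v_1e$ is non-zero and equals $x$, which gives the three products
with $v_1$.

The twenty classes are permanent cycles for degree reasons, so $d_3=0$ by $\Delta$- and
$v_1$-linearity (the last claim of the proposition, proved below). Now $p(47_3)=45_3$ supports a
non-zero $d_7$, whereas $p$ vanishes on $E_2(Y)$ in bidegree $(46,10)$. So $47_3$ does not survive
to $E_7$, that is, $d_5(\Delta\cdot23_3)=\kb\nu\cdot23_3\neq0$. Thus $\nu\cdot23_3=\kb\cdot6_0$.

Finally, on $MU$-homology $v-v_1$ vanishes on the bottom cell. So it is given by a primitive of
degree $4$, and equals $0$ or $iv_1^2p$. The latter is zero on $E_2(Y)$, since $v_1^2$ kills
$\ker\eta$.
\end{proof}

\section{$tmf_*Y$: The differentials and extensions}\label{sec:Y}

\subsection{The $d_3$-, $d_5$- and $d_7$-differentials}

\begin{lemma}\label{lem:d5Y}
We have $d_3=d_7=0$, $d_5K=0$, and $d_5(\Delta^jb)=j\Delta^{j-1}\kb\nu b$ for each of the twenty
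classes $b$. In particular \eqref{eq:shape} holds with $Q=0$.
\end{lemma}

\begin{proof}
We saw that $d_3=0$, and $d_5$ is found as in Lemma~\ref{lem:d3}. The generators remaining on $E_7$
are the $\Delta^2$-power multiples of
\begin{gather*}
0_0,\ 2_0,\ 4_0,\ 5_1,\ 7_1,\ 9_1,\ 12_2,\ 14_2,\ 15_1,\ 17_3,\ 19_3,\ 20_2,\\
26_0,\ 28_0,\ 30_0,\ 30_2,\ 31_1,\ 33_1,\ 35_3,\ 36_2,\ 38_2,\ 41_3,\ 43_3,\ 45_3,
\end{gather*}
and their bidegrees allow no $d_7$.
\end{proof}

\subsection{Higher differentials}

\begin{lemma}\label{lem:import}
The following entries occur, and so do their $\Delta^4$-multiples:
\begin{gather*}
7_1\la48_0,\quad 9_1\la50_0,\quad 14_2\la55_1,\quad 33_1\la74_0,\quad 2_0\la63_1,\\
43_3\la84_2,\quad 4_0\la65_3,\quad 28_0\la89_3,\quad 12_2\la53_1,\quad 45_3\la86_2,\quad
30_0\la91_3 .
\end{gather*}
\end{lemma}

\begin{proof}
The first five are images under $i$. (The last of these is a $d_{11}$, and no $d_9$ can hit a
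multiple of $2_0$, for degree reasons.) The sixth is detected by $p$. The classes $p(65_3)$ and
$p(89_3)$ support $d_{11}$'s, and $E_2(Y)$ is zero in bidegrees $(64,14)$ and $(88,14)$. So $65_3$
and $89_3$ support $d_9$'s. The last three entries follow by $v_1$-linearity from those on $55_1$,
$84_2$ and $89_3$. The same arguments apply $96$ stems higher.
\end{proof}

\begin{lemma}\label{lem:four}
\begin{enumerate}
\item The generators $78_2$, $96_0$ and $111_1$ are sources.
\item The entries $35_3\la116_2$, $0_0\la81_1$ and $93_3\la174_2$ do not occur.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the long exact sequence of $i$ and $p$, and Table~\ref{tabV}. The group $tmf_nV(0)$ is zero
for $n=78,79,93,94,95,109$, and for $n=76$ it has nothing in filtration above $2$.

(1) Each class is killed by $p$ on $E_2$. If it detected an element, $p$ would kill that element
too, and the element would come from $V(0)$. But $tmf_{78}V(0)=0$, all of $tmf_{111}V(0)$ has
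filtration at least $3$, and in stem $96$ and filtration $0$ there are only $ko$-classes.

(2) The first entry would leave a class in stem $95$, whereas $tmf_{95}Y=0$. The second would kill
$\kb^4$. But $i$ is injective in stem $80$, and no other class of filtration at least $16$ can
detect $i(\kb^4)$.

For the third, $p$ is injective in stem $93$. So $p[93_3]$ is detected by $91_9$, which means that
it contains the monomial $\tau^3\kb^2[51'_1]$. The entry would give
$\delta_1(174_2)=\tau^7\kb^4[93_3]$, whose image under $p$ contains the non-zero monomial
$\tau^{10}\kb^6[51'_1]$. This contradicts $p(174_2)=0$.
\end{proof}

\begin{proposition}
The entries for $Y$ are those of Table~\ref{tabY}.
\end{proposition}

\begin{proof}
After Lemmas~\ref{lem:d5Y} and~\ref{lem:import}, the following $52$ generators remain. They are
grouped by stem modulo $20$, starting from the residue $5$.
\[
\small
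\begin{array}{l}
5_1\mid 26_0,126_2\mid 67_3,127_1\mid 68_2,148_0\mid 189_3\mid 30_2\mid 31_1,111_1,131_3\mid
52_0,132_2,172_0\mid\\[2pt]
93_3,113_3,153_1\mid 134_2,174_0,174_2\mid 15_1,35_3,115_3,175_1\mid
36_2,76_0,96_0,116_2,156_2\mid\\[2pt]
17_3,57_1,137_3,177_1\mid 38_2,78_0,78_2,158_2\mid 19_3,79_1,179_3\mid 0_0,20_2,60_2\mid\\[2pt]
41_3,81_1,101_1\mid 62_2,122_0\mid 83_3,163_3\mid 164_2
\end{array}
\]
The targets in one group have their sources in the next, and the rest of that next group consists
of targets. Every entry has $r\geq9$, so its stems differ by at least $41$. We go through the groups
in order.

The class $5_1$ is a target, and we are forced to take
\[
5_1\la126_2,\quad 26_0\la127_1,\quad 67_3\la148_0,\quad 68_2\la189_3 .
\]
Since $111_1$ is a source, $30_2\la111_1$. Then $131_3\la172_0$ and $31_1\la132_2$.

The classes $153_1$, $174_0$ and $174_2$ have no possible source, so they are sources themselves.
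Hence $52_0\la153_1$. By Lemma~\ref{lem:four}, $93_3\la174_0$ and $113_3\la174_2$. Then
$134_2\la175_1$ and $115_3\la156_2$.

The source $96_0$ survives to $E_{17}$, because it does so for $V(0)$. Hence $15_1\la96_0$. By
Lemma~\ref{lem:four}, $35_3\la76_0$. Then $116_2\la177_1$, $36_2\la137_3$ and $57_1\la158_2$.

Since $78_2$ is a source, $17_3\la78_2$. Then $78_0\la179_3$, $38_2\la79_1$ and $19_3\la60_2$. By
Lemma~\ref{lem:four}, $0_0\la101_1$ and $20_2\la81_1$. Finally $41_3\la122_0$, $62_2\la163_3$ and
$83_3\la164_2$.
\end{proof}

\subsection{Exotic extensions}
Again the $\nu$-extensions are given by Proposition~\ref{prop:nu}.

\begin{proof}[Proof of Theorem~\ref{main}(4)]
By Lemma~\ref{lem:toda}, $\eta=\nu\cdot ip$, so $\eta$ kills everything in filtration at least $4$.
Let $b=n_s$ be a target. There is no generator in bidegree $(n-2,s+2)$, so $\eta[b]=\nu[ip(b)]$,
where $[0]=0$. Now $ip(b)\neq0$ only for $\Delta$-power multiples of $5_1,8_2,20_2,23_3$. By part
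(1), the product is exotic exactly when $ip(b)$ is $54_2$, $102_2$, $150_2$ or $165_3$. This gives
the four extensions.

Next, $2=\nu\theta$ with $\theta=i\beta p$. The map $\theta$ is zero on $E_2$, since $\beta$ takes
$\ker\eta$ into the $\eta$-multiples. So $\theta$ raises filtration by at least $3$, and $\nu\theta$
kills every element of positive filtration. For a $ko$-class, $\theta[z]=0$ by
Lemma~\ref{lem:basis}(3). For a target $n_0$, the product can be non-zero only if $(n-3)_3$ is a
target, that is, for $n=26$. But $26_0$ detects an element coming from $V(0)$, which $p$ kills. So
$tmf_*Y$ is generated by elements of order $2$.
\end{proof}

We prove Theorem~\ref{main}(5) in three lemmas. Fix a $v_1$-self map $v$.

\begin{lemma}\label{lem:v1}
The extensions listed for every self map occur.
\end{lemma}

\begin{proof}
\emph{Step 1.} Apply Lemma~\ref{lem:stretch} to the sources $a$ below. The last row gives the class
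whose monomial occurs in $v[b]$.
\begin{gather*}
\small
\begin{array}{c|ccccccc}
a&74_0&79_1&120_0&125_1&146_0&151_1&156_2\\
b&33_1&38_2&99_1&104_2&105_1&110_2&115_3\\ \hline
&35_3&40_6&101_{15}&106_{16}&107_{11}&112_{12}&117_{13}
\end{array}\\[4pt]
\small
\begin{array}{c|ccccccc}
a&161_3&168_0&170_0&172_0&173_1&175_1&187_3\\
b&100_0&147_1&129_1&131_3&152_2&134_2&126_0\\ \hline
&102_{10}&149_5&131_3&133_{11}&154_6&136_6&128_{14}
\end{array}
\end{gather*}

\emph{Step 2.} The classes $\Delta^j9_1$ and $\Delta^j15_1$ lift uniquely to $\bM/\tau^2$. We claim
that there
\[
v(\Delta^j9_1)=\tau\Delta^j11_3,\qquad v(\Delta^j15_1)=\tau\Delta^j17_3 .
\]
Each left side is either zero or the right side, and $\Delta$ acts on $\bM/\tau^2$. So it suffices
to show that each is non-zero for one $j$. For the first, use $33_1$ and Step 1. For the second,
$\delta_2(v\cdot63_1)=\tau^3\kb^3v[2_0]\neq0$.

This gives the extensions on $9_1$, $57_1$, $105_1$ and $15_1$. Applying $\delta_2$ to the formulas
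for $135_1$, $183_1$ and $177_1$ gives
\[
\kb\,v[114_2]=\tau^8\kb^5[36_2],\qquad \kb\,v[162_2]=\tau^3\kb^3[124_0],\qquad
\tau^4\kb^3v[116_2]=\tau^7\kb^5[78_0].
\]
So the monomials of $116_{18}$, $164_8$ and $118_8$ occur in $v[114_2]$, $v[162_2]$ and $v[116_2]$.

Multiply the results of Steps 1 and 2 by powers of $\kb$, and take the term of lowest filtration
that is non-zero on $E_\infty$. By Table~\ref{tabY} this gives all the listed extensions, with the
two stated ambiguities, except those on $30_2$ and $141_3$.

\emph{Step 3.} We have $[30_2]=\eta_1[5_1]$ and $v[5_1]=i[7_1]$. So $v[30_2]=i(\eta_1[7_1])$. For
$V(0)$, the element $\eta_1[7_1]$ is detected by $32_2$, and $i$ is injective in this stem because
$tmf_{31}V(0)=0$. Hence $v[30_2]\neq0$, and it can only be detected by $32_6$.

Since $tmf_{141}V(0)=0$, the element $p[141_3]$ is non-zero, so it is detected by $139_9$. For
$V(0)$ we have $\eta_1\cdot139_9=164_{10}\neq0$. Hence $\eta_1[141_3]\neq0$, and it equals
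$\kb^2[126_0]$. By Step 1,
\begin{equation}\label{eq:eta1}
\eta_1v[141_3]=\kb^2v[126_0]=\kb^5[68_2]\neq0\qquad\text{in }tmf_{168}Y .
\end{equation}
So $v[141_3]\neq0$, and it equals $\kb^3[83_3]$, the only non-zero element in its stem.

In every case, the stem in which the extension starts has no class of filtration strictly between
those of the two ends. So the extensions are exotic.
\end{proof}

\begin{lemma}\label{lem:v2}
There are exotic extensions $68_2\to70_{10}$ and $83_3\to85_{17}$, with their $\kb$-multiples, if
the cofiber of $v$ is $A_1[01]$ or $A_1[10]$. Otherwise no exotic extension starts on a $\kb$-power
multiple of $68_2$ or $83_3$.
\end{lemma}

\begin{proof}
Listing the monomials in the relevant bidegrees, we have for some $c,\lambda,\lambda'\in\F_2$
\[
v[68_2]=c\,\tau^3\kb^2[30_0]+\lambda\,\tau^4\kb^2[30_2],\qquad
v[83_3]=\lambda'\tau^7\kb^4[5_1].
\]
By \eqref{eq:eta1}, $\eta_1[83_3]\neq0$. So it equals $\tau^3\kb^2[68_2]$, the only monomial in its
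bidegree. Applying $v$ gives $\lambda'\tau^7\kb^4[30_2]=\lambda\tau^7\kb^4[30_2]$, since
$\tau^6\kb^4[30_0]=0$. This monomial is non-zero, so $\lambda=\lambda'$.

Now invert $\tau$. The element $v\kb^2[28_0]$ is detected by $70_8$ and killed by $\kb$, so it
equals $\kb^2[30_0]$. We can therefore remove the term with coefficient $c$ by changing the lift of
$68_2$. Thus the extensions occur exactly when $\lambda=1$.

If $\lambda=1$, then $v$ maps onto $tmf_{70}Y$. If $\lambda=0$, then $\kb$ kills the image of $v$ in
this stem but does not kill $\kb^2[30_2]$, so $v$ is not onto. As $v$ is injective on $tmf_{67}Y$,
we conclude that $\lambda=1$ if and only if $tmf_{70}A_1=0$. Apply Theorem~\ref{thm:pham}.
\end{proof}

\begin{lemma}
There are no other exotic $v_1$-extensions.
\end{lemma}

\begin{proof}
Multiplication by $v_1$ is injective in filtration $0$, so no extension starts on a $ko$-class.
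Compare each row of Table~\ref{tabY} with the row whose residue is larger by two. Apart from the
classes treated in Lemmas~\ref{lem:v1} and~\ref{lem:v2}, the classes $n_s$ killed by $v_1$ for which
stem $n+2$ has a class of filtration greater than $s$ are
\[
20_2,\ 35_3,\ 40_6,\ 51_1,\ 55_7,\ 56_2,\ 66_2\qquad\text{and}\qquad
18_2,\ 23_3,\ 54_2,\ 59_3,\ 69_3,\ 74_4 .
\]
In the first group, the only possible endpoint already detects $v$ times an element of higher
filtration, detected respectively by $20_4,35_5,40_8,51_5,55_9,56_6,66_8$. The classes in the second
group are $\nu$ times $15_1,20_2,51_1,56_2,66_2,71_3$. The $v$-multiples of their lifts either equal
$[17_3]$ or have filtration at least $4$, so $\nu$ kills them. Hence each class in the second group
detects an element killed by $v$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\end{document}
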